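\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Random polytopes with few vertices\\ and no moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
Consider an $N\times n$ random matrix $\Gamma$ with independent entries whose
concentration functions at a fixed scale are bounded away from one. No moments,
symmetry or identical distribution are assumed. We prove that for all
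$N\geq n+C\ln n$, with high probability, the absolute convex hull of the rows satisfies
$$
 \Gamma^*B_1^N\supset c\,\frac{N-n+1}{N}\left(B_\infty^n\cap\sqrt{\ln(eN/n)}\,B_2^n\right),
$$
and that the factor $(N-n+1)/N$ is optimal. The inclusion theorem of Gu\'edon, Litvak and
Tatarko \cite{GLT} and its extensions \cite{M,GKKMR,HLO} need $N/n$ to be large.
The main step is the optimal bound $s_n(\Gamma)\geq c(\sqrt N-\sqrt{n-1})$ in the
same generality.
\end{abstract}

\noindent
{\small {\bf AMS 2020 Classification:} primary: 52A22, 60B20; secondary: 52A23, 46B06, 15B52.}

\section{Introduction}

Let $N\geq n$ and let $\Gamma=\{\xi_{ij}\}_{i\leq N,\,j\leq n}$ be a real random matrix.
Our basic assumption is that for some $u>0$ and $v\in(0,1)$,
\begin{equation}\label{H}
 \mbox{the $\xi_{ij}$ are independent}\quad\mbox{and}\quad
 \forall i,j\quad \sup_{\lambda\in\R}\pp\big(|\xi_{ij}-\lambda|\leq u\big)\leq v .
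\end{equation}
This assumption is not affected by adding a deterministic matrix to $\Gamma$.
We look for a large deterministic body inside $K_N=\Gamma^*B_1^N$, the absolute convex
hull of the rows. Such an inclusion controls the inradius, the volume and the mean width
of $K_N$ from below. In compressed sensing it is known as the $\ell_1$-quotient property
of $\Gamma^*$ (see \cite{KKR}).

Extending results of \cite{LPRT} and \cite{KKR}, Gu\'edon, Litvak and Tatarko \cite{GLT}
proved the following. Suppose that (\ref{H}) holds and that the entries are symmetric,
have variance one, and are identically distributed within each row. Then, for
$\beta\in(0,1)$ and $N\geq Mn$,
\begin{equation}\label{old}
 K_N\supset b^{-1}\left(B_\infty^n\cap\sqrt{\ln(N/n)}\,B_2^n\right)
\end{equation}
with probability at least $1-4\exp(-cn^\beta N^{1-\beta})$, where $M$ and $b$ depend on
$u,v,\beta$. Mendelson \cite{M} found a shorter proof. Gu\'edon, Krahmer, K\"ummerle,
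Mendelson and Rauhut \cite{GKKMR} treated i.i.d.\ symmetric rows with possibly dependent
coordinates and replaced the body in (\ref{old}) by the polar of a floating body.
Hayakawa, Lyons and Oberhauser \cite{HLO} removed the small ball and moment conditions
from that result.

All these theorems require $N\geq Mn$ with a large $M$. For general rows some condition of
this kind is unavoidable: if each row vanishes with probability $1/2$, then about $2n$ rows
are needed just to span $\R^n$. For independent entries and smaller $N$, the available
inclusions come from bounds on the smallest singular value $s_n(\Gamma)$, since
$K_N\supset N^{-1/2}s_n(\Gamma)B_2^n$. The optimal bound
$s_n(\Gamma)\geq c(\sqrt N-\sqrt{n-1})$ is due to Rudelson and Vershynin \cite{RV} for
i.i.d.\ subgaussian entries. Livshyts \cite{L} (for i.i.d.\ rows) and Dabagia and Fernandez
\cite{DF} extended it to entries that satisfy (\ref{H}) and have mean zero and variance one.
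Without moments, the closest result is Tikhomirov's theorem \cite{T}. It gives
$s_n(\Gamma)\geq c(\delta,v)\,u\sqrt N$ for deterministic shifts of matrices with i.i.d.\
entries, when $N\geq\max\{N_0(\delta,v),\delta n\}$ and $\delta>1$ is fixed.
(For entries with $\alpha$-stable tails see also \cite{Han}.)

We show that (\ref{H}) alone suffices, and that the number of rows need only exceed the
dimension by a logarithmic term. Theorem~\ref{inclusion} below is a version for every
$N\geq n$.

\begin{theorem}\label{main}
Let $u>0$ and $v,\beta\in(0,1)$. There are $C,c>0$ depending only on $v$, and $b>0$
depending only on $v$ and $\beta$, with the following property. Let $N\geq n+C\ln n$,
put $d=N-n+1$, and let $\Gamma$ satisfy (\ref{H}). Then with probability at least
$1-2\exp(-c\,d\,(n/N)^\beta)$,
$$
 K_N\supset \frac{u}{b}\cdot\frac{d}{N}
 \left(B_\infty^n\cap\sqrt{\ln(eN/n)}\,B_2^n\right).
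$$
\end{theorem}

For $N\geq 2n$ one has $d\geq N/2$, so this contains (\ref{old}) with the same order of
probability. When $N$ is close to $n$, both the factor $d/N$ and the exponent $d$ in the
probability are optimal (Section~\ref{sharp}). In the range $N\geq Mn$ our proof is a
variant of the arguments in \cite{M,GKKMR}. The new part is the range $N<Mn$, which rests on
the following result.

\begin{theorem}\label{sv-int}
Let $u>0$ and $v\in(0,1)$. There are $C,c>0$ depending only on $v$ such that for every
$N\geq n+C\ln n$ and every $\Gamma$ satisfying (\ref{H}),
$$
 \pp\left(s_n(\Gamma)\geq c\,u\,\big(\sqrt N-\sqrt{n-1}\big)\right)\geq 1-2e^{-c(N-n+1)} .
$$
\end{theorem}

Thus in this range the order of $s_n(\Gamma)$ found in \cite{RV,L,DF} needs no moments, and
the theorem of \cite{T} needs neither identical distribution nor a fixed aspect ratio.
For rows with independent coordinates, the same proof carries the floating body inclusion
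of \cite{GKKMR,HLO} down to $N\geq n+C\ln(2n)$, with a factor $(d/N)^{3/2}$
(Theorem~\ref{floating}). We do not know whether $C\ln n$ can be replaced by a constant.
For smaller $N-n$ we obtain the inclusion only in a coordinate subspace of codimension at
most $ne^{-cd}$.

We now describe the proof. As in \cite{RV}, we take a block of $k\approx cd$ columns and
project it onto a $d$-dimensional subspace orthogonal to the other columns. After
symmetrization, one has to bound $\|A(y)\eps\|_2$ from below simultaneously for all
$y\in\R^k$, where $\eps$ is a vector of random signs and $A(y)$ is a $d\times N$ matrix
depending linearly on $y$. At such a point \cite{RV,GLT,L,DF} use nets, which require some
upper bound on the entries. We have none. Instead, we replace $A^*A$ by the smaller
matrix $A^*(I+AA^*)^{-1}A$. This matrix is a contraction, however large $A$ is, and it is a
rational function of $y$. The degree of an associated algebraic variety then plays the role
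of the cardinality of a net, and the degree does not depend on the size of the
coefficients. The outcome is Theorem~\ref{chaos}, a uniform Hanson--Wright type inequality,
which is our main tool.

\section{Notations}

We write $[n]=\{1,\dots,n\}$, and $|\sigma|$ is the cardinality of a finite set $\sigma$.
The $\ell_p$-norm on $\R^n$ is $\|\cdot\|_p$, its unit ball is $B_p^n$, and
$e_1,\dots,e_n$ is the standard basis. For $\sigma\subset[n]$, $P_\sigma$ is the orthogonal
projection onto $\R^\sigma={\rm span}\{e_j\}_{j\in\sigma}$. For $L\subset\R^n$ we put
$h_L(x)=\sup_{z\in L}\la x,z\ra$ and $L^0=\{x: h_L(x)\leq1\}$. Inclusion of closed convex
sets is equivalent to the inequality between their support functions, and
$$
 h_{K_N}(x)=\|\Gamma x\|_\infty\geq N^{-1/2}\|\Gamma x\|_2 .
$$

The transpose of a matrix $A$ is $A^*$; no conjugation is meant when $A$ is complex.
Singular values are listed in decreasing order, so
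$s_n(\Gamma)=\min_{\|x\|_2=1}\|\Gamma x\|_2$. We write $A\preceq B$ if $B-A$ is positive
semidefinite. For $a\in\R^N$, $D_a$ is the diagonal matrix with diagonal $a$.

The rows of $\Gamma$ are $X_1,\dots,X_N$, and $X_1',\dots,X_N'$ are the rows of an
independent copy of $\Gamma$. The vectors $\eps,\eps'$ are uniformly distributed on
$\{-1,1\}^N$ and are independent of each other and of everything else.
In Sections~\ref{sec-sv} and~\ref{sec-geom} we always have $d=N-n+1$.

\section{A uniform estimate for quadratic forms}

In this section $1\leq k\leq d$ and $N\geq 1$ are integers, and $y\mapsto A(y)$ is an
arbitrary linear map from $\R^k$ to the space of real $d\times N$ matrices. Set
\begin{equation}\label{R}
 R(y)=A(y)^*\big(I+A(y)A(y)^*\big)^{-1}A(y).
\end{equation}
By the singular value decomposition, $R(y)=f(A(y)^*A(y))$ with $f(t)=t/(1+t)$. Hence
\begin{equation}\label{Rprop}
 0\preceq R(y)\preceq I,\qquad R(y)\preceq A(y)^*A(y),\qquad
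 \tr R(y)=\tr f\big(A(y)A(y)^*\big)\leq d .
\end{equation}

\begin{theorem}\label{chaos}
There is an absolute constant $C_1\geq1$ such that for every integer $q$ with
$k\ln(ed/k)\leq q\leq d$,
$$
 \pp\Big(\sup_{y\in\R^k}\big|\la R(y)\eps,\eps\ra-\tr R(y)\big|>C_1\sqrt{qd}\Big)
 \leq e^{-2q}.
$$
\end{theorem}

Neither $N$ nor the size of the coefficients of $A$ enters this bound.

\subsection{Basic facts about algebraic varieties}

The degree $\deg W$ of an irreducible variety $W\subset\CC^m$ of dimension $k$ is the
number of points in which $W$ meets a generic affine subspace of codimension $k$. A generic
subspace of this codimension misses any given variety of dimension less than $k$.
We use two known results. The first is a case of the multihomogeneous B\'ezout theorem
(see \cite{MoSo}).

\begin{lemma}\label{bezout}
A system of $k+d$ polynomial equations in $(y,z)\in\CC^k\times\CC^d$, each of degree at most
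$2$ in $y$ and at most $1$ in $z$, has at most $2^k\binom{k+d}{k}$ isolated solutions.
\end{lemma}

The second is Chardin's bound on the Hilbert function \cite{Ch}, applied to the projective
closure of $W$.

\begin{lemma}\label{chardin}
Let $W\subset\CC^m$ be an irreducible variety of dimension $k$ and let $r\geq1$ be an integer.
The restrictions to $W$ of the polynomials of degree at most $r$ form a linear space of
dimension at most $\binom{r+k}{k}\deg W$.
\end{lemma}

\subsection{Auxiliary statements}

\begin{lemma}\label{dim}
Let $a\in\R^N$ and let $q\geq k\ln(ed/k)$ be an integer. The functions
$$
 F_y(\eta)=\la R(y)a,\eta\ra^q,\qquad y\in\R^k,
$$
of the variable $\eta\in\{-1,1\}^N$ span a space of dimension at most $100^q$.
\end{lemma}

\begin{proof}
Extend $A$ linearly to $\CC^k$ and put $S(y)=I+A(y)A(y)^*$. The entries of $S(y)$ are
polynomials of degree at most $2$, and the set $U=\{y\in\CC^k:\det S(y)\neq0\}$ contains
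$\R^k$. For $y\in U$ let $z(y)=S(y)^{-1}A(y)a$. Let $G=\{(y,z(y)):y\in U\}$ and let $W$ be
the Zariski closure of $G$ in $\CC^{k+d}$. Since $G$ is isomorphic to $U$, the variety $W$
is irreducible of dimension $k$.

All points of $W$ satisfy the $d$ equations
\begin{equation}\label{system}
 S(y)z=A(y)a,
\end{equation}
and every solution of (\ref{system}) with $y\in U$ belongs to $G$. Therefore
$W\setminus G=W\cap\{\det S(y)=0\}$, which has dimension less than $k$. So a generic system
of $k$ affine equations in $(y,z)$ has exactly $\deg W$ solutions on $W$, and all of them lie
in $G$. Near a point of $G$, the solution set of (\ref{system}) coincides with $G$. Hence
these $\deg W$ points are isolated solutions of the system formed by (\ref{system}) and the
$k$ affine equations. By Lemma~\ref{bezout},
$$
 \deg W\leq 2^k\binom{k+d}{k}\leq\left(\frac{4ed}{k}\right)^k\leq(4e)^q ,
$$
where we used $k\leq k\ln(ed/k)\leq q$.

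For $y\in\R^k$ we have $F_y(\eta)=\big(z(y)^*A(y)\eta\big)^q$. For fixed $\eta$, this is
the value at the point $(y,z(y))\in W$ of a polynomial in $(y,z)$ of degree at most $2q$.
By Lemma~\ref{chardin}, the functions $y\mapsto F_y(\eta)$, $\eta\in\{-1,1\}^N$, span a space
of dimension at most
$$
 \binom{2q+k}{k}\deg W\leq 8^q(4e)^q\leq100^q .
$$
The real array $\{F_y(\eta)\}_{y,\eta}$ has equal row and column ranks, and the lemma follows.
\end{proof}

We next turn this bound on the dimension into a bound on a supremum. The idea of comparing
a supremum with an $L_{2q}$-norm through the dimension of a space of $q$-th powers appears
in Barvinok's work \cite{B}.

\begin{lemma}\label{linear}
Let $a\in\R^N$ and let $q\geq k\ln(ed/k)$ be an integer. Then
$$
 \E\sup_{y\in\R^k}\la R(y)a,\eps\ra^{2q}\leq(100\,q)^q\sup_{y\in\R^k}\|R(y)a\|_2^{2q}.
$$
\end{lemma}

\begin{proof}
Let $\{\varphi_\ell\}$ be an orthonormal basis of the span of the functions $F_y$ in $L_2$
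of the uniform measure on $\{-1,1\}^N$. By Lemma~\ref{dim} it has at most $100^q$ elements.
Expanding $F_y$ in this basis and applying the Cauchy--Schwarz inequality, we get for all
$y$ and $\eta$,
$$
 F_y(\eta)^2\leq\big(\E F_y(\eps)^2\big)\sum_\ell\varphi_\ell(\eta)^2 .
$$
By Khintchine's inequality,
$\E F_y(\eps)^2\leq(2q-1)!!\,\|R(y)a\|_2^{2q}\leq q^q\|R(y)a\|_2^{2q}$.
It remains to take the supremum over $y$ and then the average over $\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{chaos}}

We use decoupling and a self-bounding inequality, as Krahmer, Mendelson and Rauhut do in
\cite{KMR}, with Lemma~\ref{linear} in place of chaining. Let $\Delta$ be the supremum in
the theorem. By (\ref{Rprop}), $\Delta\leq N$, so $\mu=(\E\Delta^{2q})^{1/(2q)}$ is finite.

If $\sigma$ is a uniformly distributed subset of $[N]$, then
$$
 \la R(y)\eps,\eps\ra-\tr R(y)=\sum_{i\neq j}R_{ij}(y)\eps_i\eps_j
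 =4\,\E_\sigma\la R(y)P_\sigma\eps,P_{\sigma^c}\eps\ra .
$$
The function $\Psi(a,a')=\sup_y\la R(y)a,a'\ra^{2q}$ is convex in each variable. For fixed
$\sigma$, the pair $(P_\sigma\eps,P_{\sigma^c}\eps)$ has the same distribution as
$(P_\sigma\eps,P_{\sigma^c}\eps')$. Moreover, $P_\sigma\eps$ is the conditional expectation
of $\eps$ given $P_\sigma\eps$, and similarly for $\eps'$. Thus Jensen's inequality gives
$$
 \E\Delta^{2q}\leq4^{2q}\,\E_\sigma\E\,\Psi(P_\sigma\eps,P_{\sigma^c}\eps')
 \leq4^{2q}\,\E\,\Psi(\eps,\eps').
$$
We apply Lemma~\ref{linear} to $\eps'$, conditionally on $\eps$. By (\ref{Rprop}),
$\|R(y)\eps\|_2^2\leq\la R(y)\eps,\eps\ra\leq d+\Delta$ for every $y$. Therefore
$$
 \mu^{2q}\leq(1600\,q)^q\,\E(d+\Delta)^q\leq(1600\,q)^q(d+\mu)^q .
$$
So $\mu^2\leq1600\,q(d+\mu)$, which yields
$\mu\leq1600\,q+40\sqrt{qd}\leq1640\sqrt{qd}$. Markov's inequality proves the theorem with
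$C_1=1640\,e$.
\qed

\section{Smallest singular value}\label{sec-sv}

We prove the following statement, which has no restriction on $N\geq n$.

\begin{theorem}\label{sv}
For every $v\in(0,1)$ there is $c>0$ with the following property. Let $N\geq n$ and let
$\Gamma$ satisfy (\ref{H}). Then with probability at least $1-2e^{-cd}$ there is a set
$\sigma\subset[n]$ with $n-|\sigma|\leq ne^{-cd}$ such that
$$
 \forall x\in\R^n\qquad \|\Gamma x\|_2\geq c\,u\,\frac{d}{\sqrt N}\,\|P_\sigma x\|_2 .
$$
\end{theorem}

If $N\geq n+c^{-1}\ln n$, then $ne^{-cd}<1$ and so $\sigma=[n]$. Since
$d/\sqrt N\geq\sqrt N-\sqrt{n-1}$, Theorem~\ref{sv-int} follows.

\subsection{Basic facts about small ball probabilities}

Both lemmas of this subsection are standard. We include the proofs because we need them
without moments and without identical distribution. Put
$$
 \rho=\frac{u\sqrt{1-v}}{2}\qquad\mbox{and}\qquad\gamma_v=\frac{1-v}{24}.
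$$

\begin{lemma}\label{sb}
If $\Gamma$ satisfies (\ref{H}), then for all $i\leq N$ and all $x\neq0$,
$$
 \pp\big(|\la X_i-X_i',x\ra|>\rho\|x\|_2\big)\geq\gamma_v .
$$
\end{lemma}

\begin{proof}
Let $\|x\|_2=1$ and $p=1-v$. The coordinates $\zeta_j$ of $(X_i-X_i')/u$ are independent
and symmetric, and $\pp(|\zeta_j|>1)\geq p$. The variable
$Q=\sum_jx_j^2\one_{\{|\zeta_j|>1\}}$ takes values in $[0,1]$ and $\E Q\geq p$. Hence
$\pp(Q>p/2)\geq p/2$. Given all $|\zeta_j|$, the sum $\sum_jx_j\zeta_j$ is a Rademacher sum
with second moment $s^2\geq Q$ and fourth moment at most $3s^4$. By the Paley--Zygmund
inequality, its square is at least $s^2/2$ with conditional probability at least $1/12$.
Thus $\pp(|\sum_jx_j\zeta_j|>\sqrt p/2)\geq p/24$.
\end{proof}

The second lemma is a weighted Vapnik--Chervonenkis inequality. Bounds of this type were
used for tall matrices in \cite{KM} and \cite{GKKMR}.

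\begin{lemma}\label{vc}
There is an absolute constant $C_0\geq1$ with the following property. Let $Z_1,\dots,Z_N$
be independent random vectors in $\R^k$, let $w_1,\dots,w_N\in[0,1]$ have sum $w>0$, and let
$t>0$. Then with probability at least $1-e^{-2t^2}$, for all $y\in\R^k$,
$$
 \sum_{i=1}^Nw_i\one_{\{|\la Z_i,y\ra|>1\}}\geq
 \sum_{i=1}^Nw_i\,\pp\big(|\la Z_i,y\ra|>1\big)-\big(C_0\sqrt k+t\big)\sqrt w .
$$
\end{lemma}

\begin{proof}
Let $g_y$ be the indicator of $\{z:|\la z,y\ra|>1\}$ and let
$\Phi=\sup_y|\sum_iw_i(g_y(Z_i)-\E g_y(Z_i))|$. If $\|y_m-(1-1/m)y\|_2\leq m^{-2}$, then
$g_{y_m}\to g_y$ pointwise. So the supremum may be taken over rational $y$, and $\Phi$ is
measurable.

Unions of two half-spaces in $\R^k$ form a class of VC dimension at most $Ck$. Hence, for
every probability measure $\nu$ and every $r\in(0,1)$, the family $\{g_y\}$ can be covered by
$(2/r)^{C'k}$ balls of radius $r$ in $L_2(\nu)$ (see \cite[Section~8.3]{V}). Put
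$s^2=\sum_iw_i^2\leq w$. Given the $Z_i$, the process $\sum_i\eps_iw_ig_y(Z_i)$ vanishes at
$y=0$ and has subgaussian increments with respect to $s\|\cdot\|_{L_2(\nu)}$, where
$\nu=s^{-2}\sum_iw_i^2\delta_{Z_i}$. Symmetrization and Dudley's entropy bound give
$\E\Phi\leq C_0\sqrt{kw}$. Changing one $Z_i$ changes $\Phi$ by at most $w_i$, so the bounded
differences inequality gives $\pp(\Phi>\E\Phi+t\sqrt w)\leq e^{-2t^2w/s^2}\leq e^{-2t^2}$.
\end{proof}

\subsection{The estimate for one block of columns}

We state this estimate for a general seminorm, which will be useful in
Section~\ref{sec-float}. The step of projecting out the part of the matrix that cannot be
controlled is in the spirit of \cite{T}. For a single vector, related small ball estimates
for linear images can be found in \cite{RV2} and \cite{FP}. Here we need all vectors at once.

\begin{prop}\label{block}
For every $\gamma\in(0,1)$ there is $c_0=c_0(\gamma)\in(0,1)$ with the following property.
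Let $N\geq n$, let $\Gamma$ have independent entries, and let $\|\cdot\|$ be a seminorm on
$\R^n$ such that
\begin{equation}\label{SB}
 \pp\big(|\la X_i-X_i',x\ra|>\|x\|\big)\geq\gamma\qquad
 \mbox{whenever } i\leq N \mbox{ and } \|x\|>0 .
\end{equation}
Then for every $J\subset[n]$ with $1\leq|J|\leq c_0d$, with probability at least
$1-2e^{-c_0d}$,
\begin{equation}\label{good}
 \forall x\in\R^n\qquad\|\Gamma x\|_2\geq\frac{\sqrt{\gamma d}}{6}\,\|P_Jx\| .
\end{equation}
\end{prop}

\begin{proof}
Let $\theta=(\gamma/(8C_1))^2$ and choose $c_0>0$ so that
$$
 c_0\leq\big(\gamma/(8C_0)\big)^2\qquad\mbox{and}\qquad c_0\ln(e/c_0)\leq\theta/2 .
$$
Put $k=|J|$ and $q=\lfloor\theta d\rfloor$. Since $s\ln(e/s)$ increases on $(0,1]$, we have
$1\leq k\ln(ed/k)\leq\theta d/2$. Consequently $\theta d/2\leq q\leq d$, and
Theorem~\ref{chaos} applies with these $k,d,q$. We identify $\R^J$ with $\R^k$.

\smallskip\noindent
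{\bf Step 1. Projection and symmetrization.}
Condition on the columns of $\Gamma$ outside $J$. They span a space of dimension at most
$n-1$. So we can fix a $d\times N$ matrix $V$ with orthonormal rows that annihilates these
columns. The columns $V_i$ of $V$ and the weights $w_i=\|V_i\|_2^2$ satisfy
$$
 \sum_{i=1}^NV_iV_i^*=I,\qquad 0\leq w_i\leq1,\qquad\sum_{i=1}^Nw_i=d .
$$
Let $Y$ be the $N\times k$ matrix formed by the columns in $J$. The conditioning does not
change its distribution, and $\|\Gamma x\|_2\geq\|V\Gamma x\|_2=\|VYP_Jx\|_2$ for every $x$.

Let $Y'$ be an independent copy of $Y$, and put $H=(Y+Y')/2$ and $Z=(Y-Y')/2$. The $i$-th row
of $H+D_\eps Z$ is the $i$-th row of $Y$ or of $Y'$, according to the sign $\eps_i$. Hence
$H+D_\eps Z$ has the same distribution as $Y$. By homogeneity, and since $32<6^2$, it suffices
to show that with probability at least $1-2e^{-c_0d}$,
\begin{equation}\label{goal}
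 \|V(H+D_\eps Z)y\|_2^2\geq\gamma d/8\qquad\mbox{for all }y\in\R^J\mbox{ with }\|y\|=2 .
\end{equation}

Let $\Pi$ be the orthogonal projection in $\R^d$ whose kernel is the range of $VH$. This
kernel has dimension at most $k$. Define
$$
 A(y)=\Pi\,V D_{Zy},\qquad y\in\R^k .
$$
This map is linear in $y$ and does not depend on $\eps$. Let $R(y)$ be given by (\ref{R}).
Since $\Pi VH=0$ and $D_\eps Zy=D_{Zy}\eps$, it follows from (\ref{Rprop}) that
\begin{equation}\label{lower}
 \|V(H+D_\eps Z)y\|_2^2\geq\|A(y)\eps\|_2^2\geq\la R(y)\eps,\eps\ra .
\end{equation}

\smallskip\noindent
{\bf Step 2. The trace.}
The rows $Z_i$ of $Z$ are independent. By (\ref{SB}), $\pp(|\la Z_i,y\ra|>1)\geq\gamma$
whenever $\|y\|=2$. Let $E(y)=\{i:|\la Z_i,y\ra|>1\}$. We apply Lemma~\ref{vc} with
$t=\gamma\sqrt d/8$, noting that $C_0\sqrt k\leq\gamma\sqrt d/8$. With probability at least
$1-e^{-\gamma^2d/32}$ we obtain
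\begin{equation}\label{weights}
 \sum_{i\in E(y)}w_i\geq3\gamma d/4\qquad\mbox{for all }y\in\R^J\mbox{ with }\|y\|=2 .
\end{equation}
Fix $Y,Y'$ for which (\ref{weights}) holds, and let $\|y\|=2$. The matrix
$B=\sum_{i\in E(y)}V_iV_i^*$ satisfies $0\preceq B\preceq I$, and
$$
 A(y)A(y)^*=\Pi\Big(\sum_{i=1}^N\la Z_i,y\ra^2V_iV_i^*\Big)\Pi\succeq\Pi B\Pi .
$$
Thus each eigenvalue of $A(y)A(y)^*$ is at least the corresponding eigenvalue of $\Pi B\Pi$,
which lies in $[0,1]$. The function $f$ is increasing and $f(s)\geq s/2$ on $[0,1]$.
Using $k\leq c_0d\leq\gamma d/4$, we conclude that
\begin{equation}\label{trace}
 \tr R(y)\geq\frac12\tr(\Pi B\Pi)\geq\frac12(\tr B-k)
 =\frac12\Big(\sum_{i\in E(y)}w_i-k\Big)\geq\frac{\gamma d}{4}.
\end{equation}

\smallskip\noindent
{\bf Step 3. The signs.}
Keep $Y$ and $Y'$ fixed. By Theorem~\ref{chaos}, with probability at least
$1-e^{-2q}\geq1-e^{-\theta d}$ with respect to $\eps$, for all $y\in\R^k$,
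$$
 \la R(y)\eps,\eps\ra\geq\tr R(y)-C_1\sqrt{qd}\geq\tr R(y)-\gamma d/8 .
$$
Together with (\ref{lower}) and (\ref{trace}) this gives (\ref{goal}). The total probability
of failure is at most $e^{-\gamma^2d/32}+e^{-\theta d}\leq2e^{-c_0d}$.
\end{proof}

\subsection{The global estimate}

We prove Theorem~\ref{sv}. By Lemma~\ref{sb}, condition (\ref{SB}) holds with
$\|\cdot\|=\rho\|\cdot\|_2$ and $\gamma=\gamma_v$. Let $c_0=c_0(\gamma_v)$. We shall take
$c\leq c_0/2$. If $c_0d<1$, then $2e^{-cd}>1$ and there is nothing to prove.

Assume $c_0d\geq1$. Then $\lfloor c_0d\rfloor\geq c_0d/2$, so $[n]$ can be partitioned into
non-empty sets $J_1,\dots,J_m$ with
\begin{equation}\label{partition}
 |J_\ell|\leq c_0d\qquad\mbox{and}\qquad m\leq\frac{2n}{c_0d}+1\leq\frac{3N}{c_0d}.
\end{equation}
Let $\sigma$ be the union of those $J_\ell$ for which (\ref{good}) holds.
Proposition~\ref{block} gives $\E(n-|\sigma|)\leq2ne^{-c_0d}$. By Markov's inequality,
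$n-|\sigma|\leq ne^{-c_0d/2}$ with probability at least $1-2e^{-c_0d/2}$. Squaring
(\ref{good}) and summing over the blocks contained in $\sigma$, we get for every $x$,
$$
 \rho^2\|P_\sigma x\|_2^2\leq\frac{36\,m}{\gamma_vd}\,\|\Gamma x\|_2^2
 \leq\frac{108\,N}{c_0\gamma_vd^2}\,\|\Gamma x\|_2^2 .
$$
This proves the theorem with $c=\min\big\{c_0/2,\sqrt{c_0\gamma_v(1-v)/432}\big\}$.
\qed

\section{Geometry of random polytopes}\label{sec-geom}

\subsection{Inclusion theorem}

Write $L_N=B_\infty^n\cap\sqrt{\ln(eN/n)}\,B_2^n$.

\begin{theorem}\label{inclusion}
Let $v,\beta\in(0,1)$. There are $c=c(v)>0$ and $b=b(v,\beta)>0$ with the following property.
Let $N\geq n$ and let $\Gamma$ satisfy (\ref{H}). Then with probability at least
$1-2\exp(-cd(n/N)^\beta)$ there is $\sigma\subset[n]$ with $n-|\sigma|\leq ne^{-cd}$ such that
$$
 K_N\supset\frac ub\cdot\frac dN\,\big(L_N\cap\R^\sigma\big).
$$
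\end{theorem}

For $N\geq n+c^{-1}\ln n$ we again have $\sigma=[n]$, and this is Theorem~\ref{main}.

For large $N/n$ we need a lower bound on the tails of $\la X_i,x\ra$. The argument is
Montgomery-Smith's \cite{MS}. It was adapted to general symmetric variables in
\cite{GLT,M}, and we only add a symmetrization.

\begin{lemma}\label{tail}
Let $\Gamma$ satisfy (\ref{H}), let $m\geq1$ be an integer, and let $h_m$ be the support
function of $B_\infty^n\cap\sqrt m\,B_2^n$. Then for all $i\leq N$ and all $x\neq0$,
$$
 \pp\big(|\la X_i,x\ra|>\rho\,h_m(x)/4\big)\geq(\gamma_v/2)^m .
$$
\end{lemma}

\begin{proof}
After reordering we may assume $|x_1|\geq\dots\geq|x_n|$. Put $x_j=0$ for $j>n$. For
$\ell\leq m$ let $x^{(\ell)}$ be the restriction of $x$ to the indices congruent to $\ell$
modulo $m$. Then $\|x^{(\ell)}\|_2\geq|x_\ell|$ and
$\|x^{(\ell)}\|_2^2\geq\sum_{s\geq1}x_{sm}^2\geq m^{-1}\sum_{j>m}x_j^2$. Therefore
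$$
 h_m(x)\leq\sum_{j\leq m}|x_j|+\sqrt m\Big(\sum_{j>m}x_j^2\Big)^{1/2}
 \leq2\sum_{\ell=1}^m\|x^{(\ell)}\|_2 .
$$
The variables $\la X_i-X_i',x^{(\ell)}\ra$, $\ell\leq m$, are independent and symmetric.
By Lemma~\ref{sb}, each one with $x^{(\ell)}\neq0$ exceeds $\rho\|x^{(\ell)}\|_2$ with
probability at least $\gamma_v/2$. So their sum exceeds $\rho h_m(x)/2$ with probability at
least $(\gamma_v/2)^m$. By symmetry and the triangle inequality,
\[
 2(\gamma_v/2)^m\leq\pp\big(|\la X_i-X_i',x\ra|>\rho h_m(x)/2\big)
 \leq2\,\pp\big(|\la X_i,x\ra|>\rho h_m(x)/4\big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inclusion}]
Let $\lambda=\beta/(2\ln(2/\gamma_v))\in(0,1)$ and
$M=\max\{e^{1/\lambda},(2C_0)^{2/(1-\beta)}\}$.

\smallskip\noindent
{\bf Case 1. $N<Mn$.}
On the event of Theorem~\ref{sv} we have $h_{K_N}(x)\geq cu(d/N)\|P_\sigma x\|_2$ for every
$x$. Hence
$$
 K_N\supset cu\,\frac dN\,\big(B_2^n\cap\R^\sigma\big)
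 \supset\frac{cu}{\sqrt{\ln(eM)}}\cdot\frac dN\,\big(L_N\cap\R^\sigma\big).
$$
This event has probability at least $1-2e^{-cd}$.

\smallskip\noindent
{\bf Case 2. $N\geq Mn$.}
Put $m=\lfloor\lambda\ln(N/n)\rfloor$ and $\tau=(n/N)^{\beta/2}$. By the choice of $\lambda$
and $M$,
$$
 m\geq1,\qquad m\geq\frac\lambda4\ln(eN/n),\qquad(\gamma_v/2)^m\geq\tau,\qquad
 C_0\sqrt{nN}\leq\tau N/2 .
$$
Apply Lemma~\ref{vc} to $X_1,\dots,X_N$ with all weights equal to $1$ and
$t=\tau\sqrt N/4$. In view of Lemma~\ref{tail}, with probability at least
$1-\exp(-n^\beta N^{1-\beta}/8)$, every $x$ with $\rho h_m(x)/4=1$ satisfies
$$
 \big|\{i:|\la X_i,x\ra|>1\}\big|\geq\tau N-\tau N/2-\tau N/4>0 .
$$
By homogeneity, $h_{K_N}\geq\rho h_m/4$ on this event, and so
$$
 K_N\supset\frac\rho4\big(B_\infty^n\cap\sqrt m\,B_2^n\big)
 \supset\frac{\rho\sqrt\lambda}{8}\,L_N .
$$
Since $d\leq N$, the claim holds in this case with $\sigma=[n]$ and any $c\leq1/8$.
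\end{proof}

\subsection{Floating bodies}\label{sec-float}

Following \cite{GKKMR}, for a symmetric random vector $X$ in $\R^n$ and $\alpha\in(0,1/2)$
define the floating body
$$
 T_\alpha(X)=\big\{t\in\R^n:\pp(\la X,t\ra\geq1)\leq\alpha\big\}.
$$
If the rows of $\Gamma$ are independent copies of $X$ and $N\geq Mn$, then by
\cite{GKKMR,HLO} the polytope $K_N$ contains $\frac12T_\alpha(X)^0$ with high probability,
where $\alpha=(eN/n)^{-\beta}$. For heavy tailed entries this body can be much larger than
$L_N$. In the remaining range $N<Mn$ this level $\alpha$ is bounded from below, and
$T_\alpha(X)^0$ grows as $\alpha$ decreases. So it is enough to treat a fixed $\alpha$.

\begin{theorem}\label{floating}
For every $\alpha\in(0,1/2)$ there are $C,c>0$, depending only on $\alpha$, with the following
property. Let $X$ be any random vector in $\R^n$ with independent symmetric coordinates, let
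the rows of $\Gamma$ be independent copies of $X$, and let $N\geq n+C\ln(2n)$. Then with
probability at least $1-2e^{-cd}$,
$$
 K_N\supset c\,(d/N)^{3/2}\,T_\alpha(X)^0 .
$$
\end{theorem}

\begin{proof}
The set $T_\alpha(X)$ is symmetric and contains a neighbourhood of the origin. Hence the
support function $h$ of $T_\alpha(X)^0$ is a seminorm, and $h\leq1$ on $T_\alpha(X)$.
If $h(x)>0$, then $2x/h(x)\notin T_\alpha(X)$, that is, $\pp(\la X,x\ra\geq h(x)/2)>\alpha$.
Also $\pp(\la X,x\ra\leq0)\geq1/2$. Therefore $\la X_i-X_i',x\ra\geq h(x)/2$ with probability
at least $\alpha/2$. By symmetry, (\ref{SB}) holds with $\|\cdot\|=h/3$ and $\gamma=\alpha$.

Let $c_0=c_0(\alpha)$ and $C=2/c_0$. Then $c_0d\geq2\ln(2n)>1$, and we can take a partition as
in (\ref{partition}). By Proposition~\ref{block}, (\ref{good}) holds for all its blocks with
probability at least $1-2ne^{-c_0d}\geq1-2e^{-c_0d/2}$. On this event, for every $x$,
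\[
 h(x)\leq3\sum_{\ell=1}^m\|P_{J_\ell}x\|\leq\frac{18\,m}{\sqrt{\alpha d}}\,\|\Gamma x\|_2
 \leq\frac{54}{c_0\sqrt\alpha}\Big(\frac Nd\Big)^{3/2}h_{K_N}(x). \qedhere
\]
\end{proof}

We do not claim that the exponent $3/2$ is optimal.

\subsection{Sharpness}\label{sharp}

For large $N/n$ the sharpness of (\ref{old}) is discussed in \cite{LPRT,GLT}. The two remarks
below concern $N$ close to $n$. Since $L_N\supset B_2^n$, it is enough to bound from above the
inradius $r(K_N)=\max\{r\geq0: rB_2^n\subset K_N\}$.

\begin{remark}
{\it The factor $d/N$ in Theorem~\ref{main} cannot be improved.} Let $\Gamma$ have independent
standard Gaussian entries and let $d\leq N/2$. We claim that $r(K_N)\leq Cd/N$ with probability
at least $1-Ce^{-cd}$. In this remark $C,c>0$ denote absolute constants.

View $\Gamma$ as $n$ columns of an $N\times N$ Gaussian matrix $G$. By Szarek's estimate
\cite{S} (see also \cite{FP}),
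$$
 s_n(\Gamma)\leq s_n(G)=s_{N+1-d}(G)\leq Cd/\sqrt N
$$
with probability at least $1-Ce^{-cd}$. Let $a$ be a unit eigenvector of $\Gamma^*\Gamma$ with
$\|\Gamma a\|_2=s_n(\Gamma)$, and let $E=\{y\in\R^N:\Gamma^*y\in\R a\}$. Almost surely
$\dim E=d$. Multiplying $\Gamma$ on the left by an orthogonal matrix $U$ preserves
$\Gamma^*\Gamma$ and replaces $E$ by $UE$, so $E$ is uniformly distributed. By Kashin's theorem
(see \cite[Chapter~6]{P}), with probability at least $1-e^{-cN}$ one has
$\|y\|_2\leq C\|y\|_1/\sqrt N$ on $E$. Now if $ra=\Gamma^*y$ with $\|y\|_1\leq1$, then $y\in E$
and
$$
 r=\la y,\Gamma a\ra\leq\|y\|_2\,s_n(\Gamma)\leq C^2d/N .
$$
\end{remark}

\begin{remark}
{\it The probability of failure can be as large as $2^{-d}$, however small a ball one asks
for.} The example is of the kind used for shifted square matrices in \cite{TV,JSS}. Let
$\eta_{ij}$ be independent and uniform on $\{0,1\}$, let $t>0$, and put
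$\xi_{ij}=\eta_{ij}+t\,\one_{\{i=j<n\}}$. Then (\ref{H}) holds with $u=1/3$ and $v=1/2$ for
every $t$. With probability $2^{-d}$ one has $\eta_{in}=0$ for all $i\geq n$. On this event the
vector $x=e_n-t^{-1}\sum_{j<n}\eta_{jn}e_j$ satisfies $\|x\|_2\geq1$ and
$$
 \la X_i,x\ra=-\frac1t\sum_{j<n}\eta_{ij}\eta_{jn}\qquad\mbox{for all }i\leq N .
$$
Hence $\pp(r(K_N)\leq n/t)\geq2^{-d}$, and $t$ may be arbitrarily large.
\end{remark}

\end{document}
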